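\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}

\begin{document}
\title[Kleinian quotients of 2-bridge links]{Rep-polynomials and Kleinian quotients of 2-bridge knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the group of a 2-bridge knot maps onto a given non-free Kleinian group generated by two non-commuting parabolic elements. Jo and Kim showed that if the target is a 2-bridge knot group, then this is decided by a divisibility of Riley polynomials. We prove such a criterion for all of these targets, with no assumption on the image of a meridian. The first step is to find the simple loops on the bridge sphere which have finite order in an odd Heckoid group; this settles a case left open by Lee and Sakuma. The second step shows, by ideal points and reduction modulo $2$, that an epimorphism onto a non-Fuchsian Heckoid group sends meridians to parabolic elements and is unique up to automorphisms. As another application, we list the discrete parabolic representations of every 2-bridge knot and link.
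\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Riley found the hyperbolic structure of the figure-eight knot complement by computing parabolic representations, and these representations have connected knot groups with Kleinian groups ever since. For a 2-bridge knot $K$ they correspond to the roots of one polynomial, the Riley polynomial $\mathcal R$ \cite{R1}. Quotients of the knot group $G(K)$ often contribute factors to $\mathcal R$, and it is natural to ask how far the quotients can be read from the factors.

For quotients which are knot groups the answer is known. Ohtsuki, Riley and Sakuma \cite{ORS} constructed epimorphisms between 2-bridge link groups from continued fractions. Lee and Sakuma \cite{LS0} showed that no other epimorphism preserves the upper meridian pair, and for knots this hypothesis was removed by Aimi, Lee, Sakai and Sakuma \cite{ALSS}. (See also \cite{BBRW,GR}.) Kitano and Morifuji \cite{KM} obtained an epimorphism from a divisibility of Riley polynomials. Then Jo and Kim introduced the rep-polynomial $P_K(u)=\pm u\mathcal R(u^2)$ and proved the following criterion \cite[Theorem 7.6]{JK}: for 2-bridge knots $K_1$ and $K_2$, the group $G(K_1)$ maps onto $G(K_2)$ if and only if $P_{K_2}$ divides the rep-polynomial of a Conway diagram of $K_1$ or that of the upside-down diagram.

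Knot groups are only a part of the picture. By a theorem announced by Agol and proved by Akiyoshi, Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}, a non-free Kleinian group generated by two non-commuting parabolic elements is a hyperbolic 2-bridge link group or a Heckoid group $G(r,m)$. Here $r$ is the slope of a 2-bridge link and $m\geq3$ is Riley's index. Riley \cite{R2} and Lee and Sakuma \cite{LS1} constructed epimorphisms from 2-bridge link groups onto Heckoid groups. For even $m$, Lee and Sakuma proved that no other epimorphism preserves the upper meridian pair \cite{LS2,LS4}. They expected the same for odd $m$ but left it open, since the odd Heckoid groups are not one-relator groups \cite[Question 2.1(1) and Remark 2.5(2)]{LS2}. For knots this is the only case that matters, because an even Heckoid group is never a quotient of a knot group.

In this paper we extend the criterion of Jo and Kim to the whole class. We attach to $G(r,m)$ the polynomial $P_{r,m}=p_m(P_r)$, a form of Riley's Heckoid polynomial, where $p_m$ is a Chebyshev polynomial and $P_r$ is a suitably normalized rep-polynomial of slope $r$. Our main result is that for every 2-bridge knot $K$ and every Heckoid group,
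$$G(K)\ \text{maps onto}\ G(r,m)\quad\Longleftrightarrow\quad P_{r,m}(u)\ \text{divides}\ P_K(u)\ \text{or}\ P_K(iu),$$
and that this happens only for the knots found by Riley, Lee and Sakuma. Nothing is assumed about the epimorphism, and it is unique up to automorphisms if $r$ is not an integer. (See Theorem \ref{main} and Corollary \ref{all}.) For epimorphisms which preserve the two generators we prove a divisibility criterion in which the source may also be a link group or a Heckoid group. This confirms the expectation of Lee and Sakuma, and it tells exactly which roots of a Riley polynomial give discrete groups. (See Theorem \ref{marked} and Corollary \ref{discrete}.)

There are two steps. The first is a small cancellation argument, and its strategy, including the use of the even degree of vertices, is that of \cite{LS0,LS2}. We avoid presentations by letting a larger group act on the Cayley tree, and we replace their induction on continued fractions by a height function on the axes of the relators. All indices are then treated at once. The second step deals with arbitrary epimorphisms. As in \cite{BBRW} we pull back a curve of representations, and as in \cite{ALSS} we use Boileau's observation that the half-turn symmetries of a generating pair normalize the group. For a knot group as target one finds the meridian in a cusp of rank two, but a Heckoid group has no such cusp. Instead we compare the poles of trace functions on the curve, and we match them by reducing the curve modulo $2$.

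After fixing notation and quoting the known results in Section 2, we define the polynomials $P_{r,m}$ in Section 3. The first step is carried out in Section 4 and applied to discrete representations in Section 5. The second step and the main theorem are in Section 6.

\section{Preliminaries}
\subsection{Chebyshev polynomials}
Let $p_0=0$, $p_1=1$ and $p_{n+1}(z)=zp_n(z)-p_{n-1}(z)$. For $M\in SL(2,\bc)$ we have
\begin{equation}\label{cheb}
M^n=p_n(\tr M)M-p_{n-1}(\tr M)I,\qquad p_n^2-zp_np_{n-1}+p_{n-1}^2=1.
\end{equation}
So if $M\neq\pm I$, then $M^n=\pm I$ if and only if $p_n(\tr M)=0$. For $n\geq1$ the polynomial $p_n$ is even or odd, and its roots are the numbers $2\cos(j\pi/n)$ with $0<j<n$, all simple. In particular $p_m\,|\,p_n$ if $m\,|\,n$. For odd $m$ we have $p_m(z)=\pm q_m(z)q_m(-z)$, where $q_m\in\bz[z]$ is monic with simple roots $\omega+\omega^{-1}$, $\omega^m=1\neq\omega$.

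\subsection{Slopes}
A \emph{slope} $\beta/\alpha\in\bq\cup\{\infty\}$, always in lowest terms, corresponds to the vectors $\pm(\alpha,\beta)$ and is a vertex of the Farey tessellation. We abelianize the free group on $A,B$ by $A\mapsto(1,0)$, $B\mapsto(1,1)$. By Nielsen's theorem each slope $s$ is represented by a primitive word $W_s$, unique up to conjugation and inversion, and the words of two Farey neighbours can be chosen to form a basis. We have $W_\infty=A^{-1}B$, and for $s=\beta/\alpha\in[0,1]$ we take the Christoffel word
\begin{equation}\label{christoffel}
W_s=C_1C_2\cdots C_\alpha,\qquad
C_j=\begin{cases}A&\text{if }\lfloor js\rfloor=\lfloor (j-1)s\rfloor,\\ B&\text{otherwise.}\end{cases}
\end{equation}

Let $\Gamma_r$ be the group generated by the reflections in the Farey edges ending at $r$, and let $D_r$ be a parabolic automorphism which shifts the triangles around $r$ by one step. We put
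$$\Lambda_{r,2}=\langle\Gamma_\infty,\Gamma_r\rangle,\qquad \Lambda_{r,m}=\langle\Gamma_\infty,D_r^m\rangle\quad(m\geq3).$$
The orbits of these groups can be described by Conway forms. Suppose $0<r<1$ and $r=[{\bf a}]$ with ${\bf a}=(a_1,\dots,a_k)$ positive and $a_k\geq2$, and write ${\bf a}^{-1}=(a_k,\dots,a_1)$. The orbits of $\infty$ and $r$ under $\Lambda_{r,2}$ give the ORS-expansions of \cite{ORS,JK}. For $m\geq3$, by \cite[Proposition 4.3]{LS1}, the orbit $\Lambda_{r,m}\infty$ consists of the continued fractions
\begin{equation}\label{expansion}
2c_0+[\epsilon_1{\bf a},mc_1,-\epsilon_1{\bf a}^{-1},2c_2,\epsilon_2{\bf a},mc_3,-\epsilon_2{\bf a}^{-1},\dots,2c_{2l-2},\epsilon_l{\bf a},mc_{2l-1},-\epsilon_l{\bf a}^{-1}]
\end{equation}
with $\epsilon_j=\pm1$ and $c_j\in\bz$.

\subsection{2-bridge link groups and Heckoid groups}
Let $F$ be the free group on $a,b$. The four-group $V=\{1,\sigma,\tau,\sigma\tau\}$ acts on $F$ by $\sigma:(a,b)\mapsto(b,a)$ and $\tau:(a,b)\mapsto(b^{-1},a^{-1})$. Put
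$$\Pi=F\rtimes V=\langle a,\sigma,\tau\mid\sigma^2,\tau^2,(\sigma\tau)^2,(a\sigma\tau)^2\rangle,\qquad A=a\sigma,\quad B=a\tau,$$
and regard each $W_s$ as an element of $\Pi$.

\begin{definition}
A \emph{pair} $(r,m)$ consists of a slope $r\in[0,1]$ and an integer $m\geq2$. We denote by $N_{r,m}$ the normal closure of $W_r^m$ in $\Pi$, by $\hat G(r,m)$ the quotient $\Pi/N_{r,m}$, and by $G(r,m)$ the image of $F$ in $\hat G(r,m)$.
\end{definition}

This is the construction of \cite[Section 3]{LS1}, whose generators $P,Q,R$ are our $\sigma,\tau,a\sigma\tau$. The group $F$ is the group of the upper trivial tangle, and $W_s^2\in F$ is the simple loop of slope $s$ on the bridge sphere. Thus $G(r,2)$ is the group of the 2-bridge link $K(r)$ of slope $r$, with upper meridian pair $a,b$. The denominator of $r$ is the determinant of $K(r)$, and it is odd exactly when $K(r)$ is a knot. For $m\geq3$ the group $G(r,m)$ is the \emph{Heckoid group}, written $G(r;m/2)$ in \cite{LS1}, and it is called even or odd according to the parity of $m$. We say that $(r,m)$ is \emph{Kleinian} if $m\geq3$, or if $m=2$ and $K(r)$ is hyperbolic.

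Exchanging $\sigma$ and $\tau$ gives an automorphism of $\Pi$ which fixes $a$, inverts $b$ and exchanges $A$ and $B$. It identifies $G(r,m)$ with $G(1-r,m)$.

\subsection{Kleinian groups with two parabolic generators}
For $u\neq0$ we define $\rho_u:\Pi\to PSL(2,\bc)$ by the matrices
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\sigma\mapsto\begin{pmatrix}0&-1/u\\u&0\end{pmatrix},\quad
\tau\mapsto\begin{pmatrix}0&i/u\\iu&0\end{pmatrix},\quad\text{so that}\quad
b\mapsto\begin{pmatrix}1&0\\-u^2&1\end{pmatrix}.$$
Any two non-commuting parabolic elements are conjugate to $\rho_u(a),\rho_u(b)$, with $u$ unique up to sign. Their common centralizer is trivial, so $\rho_u|_F$ has only one extension to $\Pi$. Exchanging $\sigma$ and $\tau$ replaces $u$ by $iu$.

We quote the following results. Part (i) is Thurston's hyperbolization and Mostow--Prasad rigidity for $m=2$, and \cite[Proposition 6.7]{LS1} and \cite[Section 3]{AOPSY} for $m\geq3$. Parts (ii) and (iii) are \cite[Theorem 1.1]{AOPSY} and \cite[Theorem 1.2]{ALSS}.

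\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(i)] For a Kleinian pair $(r,m)$, the holonomy of the complete hyperbolic structure is a representation $\rho_{u_0}$ with discrete image and kernel $N_{r,m}$. The number $u_0$ is determined up to sign and complex conjugation.
\item[\rm(ii)] Every non-free Kleinian group generated by two non-commuting parabolic elements is conjugate in ${\rm Isom}(\mathbb H^3)$ to one of the groups $G(r,m)=\rho_{u_0}(F)$ in {\rm(i)}.
\item[\rm(iii)] If $m\geq3$, then any two parabolic elements generating $G(r,m)$ are, up to order and inversion of either one, simultaneously conjugate in $G(r,m)$ to $a,b$. If $m=2$, there is exactly one more class, the upper meridian pair of the upside-down diagram.
\end{enumerate}
\end{theorem}

We call $\pm u_0$ and $\pm\bar u_0$ the \emph{geometric roots} of $(r,m)$. A non-abelian free group generated by two elements is free on them. So (ii) and (iii) imply that
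\begin{equation}\label{class}
\begin{gathered}
\text{if $\rho_u(F)$ is discrete and $\rho_u|_F$ is not injective,}\\
\text{then $u$ is a geometric root of a Kleinian pair.}
\end{gathered}
\end{equation}

\section{Rep-polynomials of Heckoid groups}
The material of this section is essentially known, in other normalizations \cite{R2,Bow,ORS,Che}. We include the short proofs in the form that we need.

\subsection{Rep-polynomials}
Let ${\bf i},{\bf j},{\bf k}={\bf ij}\in SL(2,\bc)$ be the quaternion units, and let
$$\mathcal Q=\{(x,y,t)\in\bc^3\mid x^2+y^2+t^2=4\}.$$
Each point of $\mathcal Q$ gives a representation $\Pi\to PSL(2,\bc)$ by the matrices
\begin{equation}\label{standard}
a=\tfrac12(tI-x{\bf i}-y{\bf j}),\qquad\sigma={\bf i},\qquad\tau={\bf j}.
\end{equation}
With $b=\sigma a\sigma^{-1}$ we get
\begin{equation}\label{traces}
\tr A=x,\quad\tr B=y,\quad\tr a=\tr b=t,\quad\tr ab=2-x^2,\quad\tr[a,b]=2-x^2y^2.
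\end{equation}
Conversely, any $a,\sigma,\tau\in SL(2,\bc)$ with
\begin{equation}\label{relations}
\sigma^2=\tau^2=(\sigma\tau)^2=(a\sigma\tau)^2=-I
\end{equation}
are conjugate to (\ref{standard}) at the point $(\tr a\sigma,\tr a\tau,\tr a)\in\mathcal Q$. Indeed $\sigma,\tau$ are conjugate to ${\bf i},{\bf j}$, and the last relation says that $a$ has no ${\bf k}$-component. In particular $\rho_u$ corresponds to $(u,iu,2)$.

Let $\Phi_s=\tr W_s$. Then $\Phi_\infty=0$, $\Phi_0=x$ and $\Phi_1=y$. For adjacent Farey triangles $(v,w,s)$ and $(v,w,s')$, the trace identities give
\begin{equation}\label{markoff}
\Phi_s+\Phi_{s'}=\Phi_v\Phi_w,\qquad
\Phi_v^2+\Phi_w^2+\Phi_s^2-\Phi_v\Phi_w\Phi_s=x^2+y^2.
\end{equation}
By induction, for $s=\beta/\alpha\in[0,1]$ the polynomial $\Phi_s\in\bz[x,y]$ is even or odd in each variable, and
\begin{equation}\label{leading}
\Phi_s=x^{\alpha-\beta}y^\beta+(\text{terms of lower total degree}).
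\end{equation}

\begin{definition}
We put $P_s(u)=\Phi_s(u,iu)$, and we call $P_{s,n}(u)=p_n(P_s(u))$ the \emph{rep-polynomial} of the pair $(s,n)$.
\end{definition}

Note that $P_{s,2}=P_s$ and $P_{1-s}(u)=\pm P_s(iu)$.

\begin{lemma}\label{order}
For $u\neq0$, the order of $\rho_u(W_s)$ depends only on $\pm P_s(u)$, and $\rho_u(W_s^n)=1$ if and only if $p_n(P_s(u))=0$. If $(r,m)$ is Kleinian, then $W_\infty$ and $W_r$ have order exactly $2$ and $m$ in $\hat G(r,m)$.
\end{lemma}
\begin{proof}
The matrices of $A$ and $B$ do not commute, so the matrix of a primitive word is not $\pm I$. Hence the first assertion follows from (\ref{cheb}), and $W_\infty$ and $W_r$ are non-trivial at a geometric root. If $m\geq3$, we choose $u$ with $P_r(u)=2\cos(\pi/m)$. Then $u\neq0$, $\rho_u$ factors through $\hat G(r,m)$, and $\rho_u(W_r)$ has order $m$.
\end{proof}

\begin{lemma}\label{compare}
Let $s=\beta/\alpha\in(0,1)$ with $\beta$ odd, and let $K=K(s)$. Then $P_s=\pm iP_K$, where $P_K$ is the rep-polynomial of \cite{JK}, for a suitable orientation if $K$ is a link.
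\end{lemma}
\begin{proof}
Let $w=a^{\epsilon_1}b^{\epsilon_2}\cdots$ be Riley's word of length $\alpha-1$, with $\epsilon_j=(-1)^{\lfloor js\rfloor}$, and let $M$ be its matrix under $\rho_u$. By \cite[Section 4.4]{JK}, $P_K=\pm uM_{11}$ for odd $\alpha$ and $P_K=\pm u^2M_{12}$ for even $\alpha$. The symmetry $\epsilon_j=\epsilon_{\alpha-j}$ gives $M_{21}=-u^2M_{12}$ in the first case and $M_{11}=M_{22}$ in the second. Moving the elements of $V$ to the right in (\ref{christoffel}), we see that $W_s$ is conjugate to $wa^{-1}\tau$ and to $wb^{-1}\sigma\tau$, respectively. Up to sign their traces are $iuM_{11}-iuM_{12}-iu^{-1}M_{21}$ and $iM_{11}+iu^2M_{12}-iM_{22}$.
\end{proof}

\subsection{Congruences}
\begin{proposition}\label{congruence}
For each $\gamma\in\Lambda_{r,m}$ and each slope $s$ there is $\kappa\in\bc[u]$ such that $P_{\gamma s}\equiv\kappa P_s$ and $\kappa^2\equiv1$ modulo $P_{r,m}$.
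\end{proposition}
\begin{proof}
It is enough to treat generators of $\Lambda_{r,m}$. Let $(U,U')$ be a basis of the free group on $A,B$ with $U=W_\infty$ or $U=W_r$, and let $z_1,z_2,z_3\in\bc[u]$ be the traces of $U,U',UU'$. The trace of any word in $U,U'$ is a universal polynomial in $z_1,z_2,z_3$. It is even or odd in the pair of variables $(z_1,z_3)$, and also in $(z_2,z_3)$.

The reflection in the edge joining the slopes of $U$ and $U'$ is induced by $(U,U')\mapsto(U^{-1},U')$. This replaces $(z_1,z_2,z_3)$ by $(z_1,z_2,z_1z_2-z_3)$, which is congruent to $(-z_1,z_2,-z_3)$ modulo $z_1$. Since $z_1$ is $0$ or $P_{r,2}$, this settles the reflections. One of $D_r^{\pm m}$ is induced by $(U,U')\mapsto(U,U^mU')$ with $U=W_r$. By (\ref{cheb}), the new triple is congruent to $(z_1,\kappa z_2,\kappa z_3)$ modulo $p_m(z_1)=P_{r,m}$, where $\kappa=-p_{m-1}(z_1)$ and $\kappa^2\equiv1$.
\end{proof}

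\section{Simple loops of finite order}
Throughout this section $(r,m)$ is a Kleinian pair, $r=\beta/\alpha$ and $N=N_{r,m}$.

\subsection{Lines in the Cayley tree}
The group $\Pi$ acts on the Cayley tree $\mathcal T$ of $F$, simply transitively on the oriented edges. The non-trivial point stabilizers are conjugate to $V$ or to $\langle a\sigma\tau\rangle$. Since $\rho_{u_0}$ is injective on these groups, $N$ acts freely on $\mathcal T$.

We call a path \emph{alternating} if the letters $a^{\pm1}$ and $b^{\pm1}$ alternate along it. Two consecutive edges of such a path form a \emph{turn}, of \emph{type $A$} if their exponents agree and of \emph{type $B$} otherwise. These notions are invariant under $\Pi$ and under reversal of the path. If $e$ is the edge from $1$ to $a$ and $g\in\Pi$, then the edges which follow $ge$ after turns of type $A$ and $B$ are $gAe$ and $gBe$. So for $s\in[0,1]$ the axis $\ell_s$ of $W_s$ is an alternating line whose turns are the letters $C_j$, $j\in\bz$, of (\ref{christoffel}). In particular,
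\begin{equation}\label{balanced}
\text{if $d$ consecutive turns of $\ell_s$ include exactly $k$ of type $B$, then $|k-ds|<1$.}
\end{equation}

We call the translates $g\ell_r$ the \emph{$r$-lines}. The edges of an oriented $r$-line have \emph{heights} in $\{0,\dots,\alpha-1\}$, which change by $\beta$ at each turn of type $A$ and by $\beta-\alpha$ at each turn of type $B$. For $\ell_r$ the height of the $j$-th edge is the residue of $j\beta$ modulo $\alpha$, and for the opposite orientation we replace the height $h$ by $\alpha-1-h$. Every value occurs once in any $\alpha$ consecutive edges, so the heights are determined by the oriented line. When $\alpha\geq2$, we say that the edges of height $0$ or $\alpha-1$ are \emph{marked}. The two kinds of marked edges alternate along the line.

\subsection{Key lemmas}
\begin{lemma}\label{piece}
Let $\ell$ and $\ell'$ be distinct $r$-lines. If $\alpha\geq2$, then $\ell\cap\ell'$ contains at most one marked edge of $\ell$. If $\alpha=1$, it contains no edge.
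\end{lemma}
\begin{proof}
For a height $h$, exactly one of $h+\beta$ and $h+\beta-\alpha$ lies in $\{0,\dots,\alpha-1\}$, and the same is true of $h-\beta$ and $h-\beta+\alpha$. Therefore an oriented $r$-line is determined by one edge and its height. This proves the case $\alpha=1$. In general we orient $\ell$ and $\ell'$ so that they agree on the segment $\ell\cap\ell'$. Their heights on this segment differ by a non-zero constant, so the heights of $\ell$ cannot take both values $0$ and $\alpha-1$ there.
\end{proof}

For $0<r<1$, let $r_\pm=\beta_\pm/\alpha_\pm$ be the two Farey neighbours of $r$ with $0<\alpha_\pm<\alpha$ and $r_-<r<r_+$. We define
$$I_{r,m}=\left(\frac{\beta_-+(m-2)\beta}{\alpha_-+(m-2)\alpha},\ \frac{\beta_++(m-2)\beta}{\alpha_++(m-2)\alpha}\right),\qquad
I_{0,m}=\Big[0,\frac1{m-1}\Big),\qquad I_{1,m}=1-I_{0,m}.$$
The endpoints of $I_{r,m}$ other than $r$ are Farey neighbours of $r$.

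\begin{lemma}\label{key}
If $s\in[0,1]$ and $W_s$ has finite order in $\hat G(r,m)$, then $s\in I_{r,m}$.
\end{lemma}
\begin{proof}
We first claim that $\ell_s$ and some $r$-line $\ell$ have a common segment which contains at least $2m-1$ marked edges of $\ell$ if $\alpha\geq2$, and at least $m$ edges if $\alpha=1$.

The graph $N\backslash\mathcal T$ has fundamental group $N$. A segment of length $m\alpha$ in $g\ell_r$ projects to a closed path, which represents $gW_r^{\pm m}g^{-1}$. Attaching a disk along such a path for each $N$-orbit of $r$-lines, we get a simply connected 2-complex. If $W_s^n\in N$ with $n\geq1$, then a segment of $\ell_s$ projects to a closed path without backtracking. We take a van Kampen diagram for this path with the least number of faces. It has at least one face, and it is reduced \cite[Chapter V.2]{LyS}: if an edge has faces on both sides, then their boundary paths, read from this edge in the same direction, are different paths in $N\backslash\mathcal T$.

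Consider a vertex of the diagram and lift its image to $\mathcal T$. Each corner at this vertex, in a face or in the outer region, lies between an $a^{\pm1}$-edge and a $b^{\pm1}$-edge, because $\ell_r$ and $\ell_s$ are alternating. Hence every vertex has even degree. If all degrees are $2$, then the diagram is a single face, $\ell_s$ is an $r$-line, and the claim holds.

Otherwise we erase the vertices of degree $2$, and obtain $n_0$ vertices, $n_1$ arcs and $n_2$ faces with $n_1\geq2n_0$ and $n_0-n_1+n_2=1$. For a face $f$, let $o(f)$ be the number of arcs in its boundary path which border the outer region, and let $\iota(f)$ be the number of the remaining \emph{inner} arcs, counted with multiplicity. Then
$$4\leq4n_2-2n_1\leq\sum_f\big(4-\iota(f)-2o(f)\big).$$
So there is a face with $\iota(f)+2o(f)\leq3$. Since the diagram is reduced, each inner arc lifts to a common segment of two distinct $r$-lines, and Lemma \ref{piece} applies to it. If $\alpha=1$, there is no inner arc, so the whole boundary of $f$ is one outer arc of $m$ edges. If $\alpha\geq2$, the boundary of $f$ has $2m\geq4$ marked edges, and each inner arc contains at most one of them. Thus $o(f)=1$ and $\iota(f)\leq1$, and the outer arc contains at least $2m-1$ marked edges. Lifting the outer arc to $\ell_s$ proves the claim.

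If $r=0$, the common segment has $m-1$ consecutive turns of type $A$, and (\ref{balanced}) gives $s<1/(m-1)$. The case $r=1$ is symmetric. Let $\alpha\geq2$. The segment contains a run of $2m-2$ consecutive marked edges which starts at height $\alpha-1$ and ends at height $0$. Suppose that there are $d$ turns between the first and the last of them, $k$ of type $B$. Then
$$d\beta-(k-1)\alpha=1,\qquad(m-2)\alpha<d<(m-1)\alpha,$$
and so $(d,k-1)=(\alpha_-,\beta_-)+(m-2)(\alpha,\beta)$. By (\ref{balanced}), $s>(k-1)/d$, which is the left endpoint of $I_{r,m}$. The segment also contains such a run from height $0$ to height $\alpha-1$. For this one $(k+1)\alpha-d\beta=1$, so $(d,k+1)=(\alpha_+,\beta_+)+(m-2)(\alpha,\beta)$, and (\ref{balanced}) gives $s<(k+1)/d$.
\end{proof}

\subsection{Slopes of finite order}
For even $m$ the next theorem is due to Lee and Sakuma \cite{LS0,LS2,LS3,LS4}. For odd $m$ it answers \cite[Question 2.1(1)]{LS2}.

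\begin{theorem}\label{torsion}
The order of $W_s$ in $\hat G(r,m)$ is $2$ if $s\in\Lambda_{r,m}\infty$, it is $m$ if $s\in\Lambda_{r,m}r$, and it is infinite for every other slope $s$.
\end{theorem}
\begin{proof}
A geometric root $u_0$ is a root of $P_{r,m}$. So $P_{\gamma s}(u_0)=\pm P_s(u_0)$ for $\gamma\in\Lambda_{r,m}$ by Proposition \ref{congruence}. By Lemma \ref{order}, the order of $W_s$ is constant on each orbit, and the first two assertions follow.

Suppose that $W_s$ has finite order and that the orbit of $s$ contains neither $\infty$ nor $r$. By symmetry we may assume $r<1$. Let $\Delta_0$ be the Farey triangle $(r_-,r,r_+)$, or $(\infty,0,1)$ if $r=0$, and put $\Delta_j=D_r^j\Delta_0$. Among all triangles with a vertex in the orbit of $s$, we choose one, $\Delta$, which is closest to $\Delta_0$ in the dual tree. We may assume that this vertex is $s$.

No edge whose reflection belongs to $\Lambda_{r,m}$ separates $\Delta$ from $\Delta_0$, since the reflection would bring $\Delta$ closer. Applying this to $(\infty,0)$ and $(\infty,1)$ we get $s\in[0,1]$, and then $s\in I_{r,m}\setminus\{r\}$ by Lemma \ref{key}. So $\Delta$ is separated from $\Delta_0$ by an edge which joins $r$ to an endpoint of $I_{r,m}$. If $m=2$, this is already a contradiction. If $m\geq3$, this edge lies between $\Delta_{\pm(m-2)}$ and $\Delta_{\pm(m-1)}$. Hence the path from $\Delta_0$ to $\Delta$ leaves the line of triangles $\Delta_j$ at an index with $|j|\geq m-1>m/2$. One of $D_r^{\pm m}$ replaces $|j|$ by $\big||j|-m\big|<|j|$ and brings $\Delta$ closer to $\Delta_0$, again a contradiction.
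\end{proof}

\section{Discrete parabolic representations}
We first treat the epimorphisms which preserve the generators.

\begin{theorem}\label{marked}
Let $(r,m)$ be a Kleinian pair and $(s,n)$ any pair. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is an epimorphism $G(s,n)\to G(r,m)$ with $a\mapsto a$ and $b\mapsto b$.
\item[\rm(ii)] $P_{r,m}$ divides $P_{s,n}$.
\item[\rm(iii)] A geometric root $u_0$ of $(r,m)$ is a root of $P_{s,n}$.
\item[\rm(iv)] Either $s\in\Lambda_{r,m}\infty$ and $2\,|\,n$, or $s\in\Lambda_{r,m}r$ and $m\,|\,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{order}, (iii) means that $W_s^n\in N_{r,m}$. So (iii) implies (i), and it is equivalent to (iv) by Theorem \ref{torsion}.

(i) $\Rightarrow$ (iii): The representation $\rho_{u_0}$ is trivial on $F\cap N_{s,n}$, which has finite index in $N_{s,n}$. Thus $\rho_{u_0}(N_{s,n})$ is a finite normal subgroup of a non-elementary Kleinian group, and so it is trivial.

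(iv) $\Rightarrow$ (ii): By Proposition \ref{congruence}, modulo $P_{r,m}$ we have $P_{s,n}\equiv p_n(0)=0$ in the first case, and $P_{s,n}\equiv p_n(\kappa P_r)\equiv\kappa^{n-1}p_n(P_r)\equiv0$ in the second.

(ii) $\Rightarrow$ (iii): This holds because $P_{r,m}(u_0)=0$.
\end{proof}

The non-abelian parabolic representations of $K(s)$ are, up to conjugation, the $\rho_u|_F$ with $P_s(u)=0$ and $u\neq0$.

\begin{corollary}\label{discrete}
Let $K=K(s)$, $0<s<1$, be a 2-bridge knot or link. The non-zero roots of $P_s$ which give discrete groups are exactly the geometric roots of the Kleinian pairs $(r,m)$ with $P_{r,m}\,|\,P_s$. Writing $r=\beta/\alpha$, these are the Kleinian pairs such that
\begin{enumerate}
\item[\rm(i)] $m=2$ and $s\in\Lambda_{r,2}\{\infty,r\}$, in which case $\alpha\,|\det K$, or
\item[\rm(ii)] $m\geq3$ and $s\in\Lambda_{r,m}\infty$, in which case $m\alpha^2\,|\det K$.
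\end{enumerate}
Different pairs have different geometric roots.
\end{corollary}
\begin{proof}
The description of the roots and of the pairs follows from (\ref{class}) and Theorem \ref{marked} with $n=2$.

Put $v=(\alpha,\beta)$. The group $\Gamma_\infty$ preserves denominators. An element of $\Gamma_r$ sends a vector $w$ to $\pm w$ plus a multiple of $v$, so it preserves the divisibility of the first coordinate by $\alpha$. Similarly $D_r^{\pm m}$ sends $w$ to $w\pm m\det(v,w)v$, so it preserves the divisibility of the first coordinate by $m\alpha^2$. This gives the conditions on $\det K$.

Suppose that $(r,m)$ and $(r',m')$ share a geometric root, so that $N_{r,m}=N_{r',m'}$. Then $r'\in I_{r,m}$ and $r\in I_{r',m'}$ by Lemma \ref{key}. Since $r$ is the only slope of least denominator in $I_{r,m}$, and likewise for $r'$, we get $r=r'$. Then $m=m'$ by Lemma \ref{order}.
\end{proof}

\begin{remark}\label{parity}
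The reduction of $\Lambda_{r,m}$ modulo $2$ fixes the class of $r$ in $\mathbb P^1(\mathbb F_2)$. So if $\alpha$ is odd, no slope in $\Lambda_{r,m}\infty$ is congruent to $r$ modulo $2$.
\end{remark}

\section{Epimorphisms onto Heckoid groups}
We now consider epimorphisms from knot groups about which nothing is assumed.

\begin{lemma}\label{odd}
Let $r=\beta/\alpha$ and $m\geq3$. If $G(r,m)$ is a quotient of a knot group, then $m$ and $\alpha$ are odd.
\end{lemma}
\begin{proof}
The abelianization of $G(r,m)$ must be cyclic. If $m=2k$, then $N_{r,m}$ is generated by $k$-th powers of elements of $F$, so $G(r,m)$ maps onto $(\bz/k)^2$. If $\alpha$ is even, we map $\Pi$ to the dihedral group $\langle a,\sigma\mid a^2,\sigma^2,(a\sigma)^4\rangle$ by sending $\sigma\tau$ to the central element $(a\sigma)^\alpha$. Then $W_r$ goes to $(a\sigma)^{\alpha+\alpha\beta}=1$, and the image of $F$ is $(\bz/2)^2$.
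\end{proof}

\subsection{Ideal points}
The next lemma is a version of Ohtsuki's description of the ideal points of 2-bridge knots \cite{Oht}. The first paragraph of its proof is a non-archimedean form of an argument of Bowditch \cite{Bow}. We call a Laurent series \emph{finite} if it has no pole, and then its constant term is its \emph{value}.

\begin{lemma}\label{ideal}
Let $x,y,t\in\bc((\varpi))$ satisfy $x^2+y^2+t^2=4$. Suppose that $t$ has a pole and that $\Phi_s(x,y)\in\bc$ for some slope $0<s<1$. Then $x,y\in\bc((1/t))$. Exactly one of $x$ and $y$ is finite, and its value is $2\cos(j\pi/n)$ for some integers $0<j<n$.
\end{lemma}
\begin{proof}
Let $|\cdot|$ be the non-archimedean absolute value, and call a slope $v$ finite if $|\Phi_v|\leq1$. Suppose that neither end of a Farey edge $(v,w)$ is finite. By (\ref{markoff}), one of the two opposite vertices $v'$ has $|\Phi_{v'}|\geq|\Phi_v\Phi_w|$, so $v'$ is the strictly largest vertex of its triangle. Crossing the edge $(v,v')$ gives a new vertex of absolute value $|\Phi_v\Phi_{v'}-\Phi_w|>|\Phi_{v'}|$, and similarly for $(w,v')$. By induction no slope on that side of $(v,w)$ is finite. As $\infty$ and $s$ are finite, each edge separating them has a finite end. The first of these edges is $(0,1)$, and consecutive ones lie in a common triangle. So there is a Farey path $\infty=s_0,s_1,\dots,s_{k+1}=s$ of distinct finite slopes with $s_1\in\{0,1\}$.

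Put $z_j=\Phi_{s_j}$, and choose $\epsilon\in\bc((1/t))$ with $\epsilon^{-2}=4-t^2$, so that $\bc((\epsilon))=\bc((1/t))$. Fix $1\leq j\leq k$ and number the neighbours of $s_j$ consecutively as $w_n$, $n\in\bz$, with $w_0=s_{j-1}$ and $w_{n_j}=s_{j+1}$ for some $n_j\geq1$. The first identity of (\ref{markoff}) gives
$$z_{j+1}=p_{n_j}(z_j)\Phi_{w_1}-p_{n_j-1}(z_j)z_{j-1}.$$
The second is a quadratic equation for $\Phi_{w_1}$. It shows that $\epsilon\Phi_{w_1}$ is a power series in $\epsilon$ with constant term $\pm1$, whose coefficients are polynomials in $z_{j-1}$ and $z_j$. Since $z_0$ and $z_{k+1}$ are constants, $(z_1,\dots,z_k)$ solves a system
$$p_{n_j}(Z_j)=\epsilon H_j\quad(1\leq j\leq k),\qquad H_j\in\bc[Z_1,\dots,Z_k][[\epsilon]].$$
Thus the value of $z_j$ is a root of $p_{n_j}$. These roots are simple, so the Jacobian of the system is invertible at these values and $\epsilon=0$. By Hensel's lemma there is a solution with these values in $\bc[[\epsilon]]$, and it is the only one in $\bc[[\varpi]]$. Hence $z_1\in\bc[[\epsilon]]$. One of $x,y$ is $z_1$, and the other is $\pm\epsilon^{-1}(1-\epsilon^2z_1^2)^{1/2}$.
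\end{proof}

\subsection{A curve of representations}\label{curve}
In this subsection $0<r=\beta/\alpha<1$, the integers $m\geq3$ and $\alpha$ are odd, and $\beta$ is even. Since $P_r$ is an odd polynomial, we can choose a geometric root $u_0$ with $q_m(P_r(u_0))=0$. Let $C$ be an irreducible component of the curve $q_m(\Phi_r)=0$ in $\mathcal Q$ which contains the \emph{geometric point} $(u_0,iu_0,2)$. By (\ref{cheb}), every point of $C$ gives a representation of $\hat G(r,m)$.

We regard $x,y,t$ as functions on $C$, and put $T=t^2$ and $R=\bz[x,T]\subset\bc(C)$. Note that $y^2=4-T-x^2\in R$. The \emph{ideal points} are the poles of $t$ on the smooth projective model of $C$. Part (ii) of the next lemma follows Riley's use of the prime $2$ in \cite{R1}.

\begin{lemma}\label{ring}
\begin{enumerate}
\item[\rm(i)] The functions $x,y,t$ are integral over $\bz[T]$. The function $x$ has no zero on $C$, and there is a point of $C$ with $t=0$ and $y\neq0$.
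\item[\rm(ii)] The ring $R/2R$ embeds in a product of fields, in each of which $x\neq0$ and $T$ is not a square.
\item[\rm(iii)] All poles of $t$ are simple, and neither $x$ nor $y$ is constant.
\item[\rm(iv)] The trace of any word in $a,\sigma,\tau$ lies in $R$, $yR$, $tR$ or $ytR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The polynomial $\Phi_r$ is odd in $x$ and even in $y$. Substituting $y^2=4-T-x^2$ in $q_m(\Phi_r)$, we get $E(x,T)\in\bz[x,T]$. By (\ref{leading}) it is monic in $x$ up to sign, of degree $(m-1)\alpha/2$. This proves the integrality, and it shows that $t:C\to\bc$ is finite and hence onto. Since $q_m(0)\neq0$, the function $x$ has no zero. If $t=0$, then in (\ref{standard}) the matrix $A$ commutes with ${\bf k}$ and $B=-A{\bf k}$, so $W_r=(-1)^{\beta/2}A^\alpha$. Therefore the roots of $E(x,0)$ are the $(m-1)\alpha/2$ numbers
\begin{equation}\label{dihedral}
(-1)^{\beta/2}(\omega+\omega^{-1}),\qquad\omega^{m\alpha}=1\neq\omega^\alpha.
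\end{equation}
None of them is $\pm2$, so $y\neq0$ when $t=0$.

(ii) By Gauss's lemma, $R$ is the quotient of the polynomial ring in $x$ and $T$ by a factor $\Psi$ of $E$ which is monic in $x$. Roots of unity of odd order remain distinct modulo a prime above $2$, so the numbers (\ref{dihedral}) remain distinct and non-zero. Hence the discriminant and the constant term of $\Psi$ are non-zero in $\mathbb F_2[T]$. As $R/2R$ is free over $\mathbb F_2[T]$, it embeds in a product of finite separable extensions of $\mathbb F_2(T)$, in each of which $x\neq0$. In such an extension $T$ is not a square.

(iii) Apply Lemma \ref{ideal} with $s=r$ at an ideal point. Since $x,y,t$ generate $\bc(C)$, the function $1/t$ is a local parameter. If $x$ or $y$ were constant, it would equal $2\cos(j\pi/n)$, and $W_0$ or $W_1$ would have finite order at the geometric point. This contradicts Lemma \ref{key}, because $I_{r,m}\subset(0,1)$.

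(iv) The trace is an integer polynomial in the traces of $a,\sigma,\tau,a\sigma,a\tau,\sigma\tau,a\sigma\tau$, that is, in $x,y,t$. Changing the sign of the matrix $\tau$, or of all three matrices, changes the trace at most by a sign, and it replaces $(x,y,t)$ by $(x,-y,t)$ or $(x,y,-t)$. So the polynomial can be taken to be even or odd in $y$ and in $t$.
\end{proof}

\subsection{Images of the meridians}
\begin{proposition}\label{rigid}
Let $K=K(s)$ be a 2-bridge knot, and let $0<r,s<1$ and $m\geq3$. For every epimorphism $\varphi:G(K)\to G(r,m)$ there is $g\in\hat G(r,m)$ such that $\varphi(a)=gag^{-1}$ and $\varphi(b)=gb^{\pm1}g^{-1}$.
\end{proposition}
\begin{proof}
By Lemma \ref{odd}, and after replacing $r$ by $1-r$ if necessary, we are in the situation of Section \ref{curve}. We identify $G=G(r,m)$ and $\hat G=\hat G(r,m)$ with Kleinian groups by $\rho_{u_0}$.

\smallskip\noindent\emph{Step 1: a second system of coordinates on $C$.}
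The normalizer of $G$ in $PSL(2,\bc)$ is $\hat G$. Indeed, by Theorem \ref{known}(iii), a normalizing element can be multiplied by elements of $G$ and $V$ so that it commutes with $a$ and conjugates $b$ to $b^{\pm1}$. It is then a translation fixing $0$, hence trivial.

Since $K$ is a knot, $\varphi(a)$ is conjugate to $\varphi(b)^{\pm1}$, so the two elements have lifts with equal traces. They have no common fixed point, and such a pair of matrices is determined up to conjugation by their traces and the trace of their product. By (\ref{traces}) they are conjugate to the matrices $a,b$ at some point of $\mathcal Q$. Therefore the composite $F\to G(K)\to G$ extends to a homomorphism $\hat\varphi:\Pi\to PSL(2,\bc)$ which is conjugate to one of the form (\ref{standard}). Its image normalizes $G$, so it lies in $\hat G$.

We choose a word in $a,b$ for $\varphi(a)$, and words in $a,\sigma,\tau$ for $\hat\varphi(\sigma)$ and $\hat\varphi(\tau)$. Evaluating them by (\ref{standard}), we get matrices $a',\sigma',\tau'$ and $b'=\sigma'a'\sigma'^{-1}$ which depend regularly on the point of $C$. At each point, $a',b'$ and $a,b$ generate the same subgroup of $PSL(2,\bc)$. The relations (\ref{relations}) for $a',\sigma',\tau'$ and the relation $W_s(a'\sigma',a'\tau')^2=-I$ hold up to sign on $C$. They hold exactly at the geometric point; for the last one we use that $a'\sigma'$ and $a'\tau'$ generate a non-elementary group there, so that no primitive word in them is $\pm I$. As $C$ is connected, they hold everywhere. Thus the functions $x'=\tr a'\sigma'$, $y'=\tr a'\tau'$ and $t'=\tr a'$ satisfy the analogue of (\ref{traces}) and
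\begin{equation}\label{primed}
x'^2+y'^2+t'^2=4,\qquad\Phi_s(x',y')=0.
\end{equation}
Their squares belong to $R$ by Lemma \ref{ring}(iv).

\smallskip\noindent\emph{Step 2: $t'=ct$ for a constant $c$ which is a unit of $R$.}
The homomorphism $\Pi\to\bz/2$ with $a,\sigma,\tau\mapsto1$ kills $A$ and $B$, so it descends to $\hat G$. It is non-trivial on $G$, hence on both $\varphi(a)$ and $\varphi(b)$. So $a'$ is a word of odd length in $a,b$, and $\pm a$ is a word of odd length in $a',b'$. By (\ref{traces}) we get
$$t'=ct,\quad t=c't',\qquad c\in\bz[x^2,t^2],\quad c'\in\bz[x'^2,t'^2].$$
Thus $c,c'\in R$ and $cc'=1$. By (\ref{leading}) and (\ref{primed}), $x'$ is integral over $\bz[t']$. It follows that $t'$ has a pole at every ideal point, since otherwise $t=c't'$ would be finite there. The poles of $t$ are simple, so $c'=t/t'$ is finite at the ideal points. It is finite at all other points because it lies in $R$. Hence $c'$ and $c$ are constant. Being integral over $\bz[T]$, they are algebraic integers.

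\smallskip\noindent\emph{Step 3: reduction modulo $2$.}
At the point with $t=0$ given by Lemma \ref{ring}(i) we have $\tr[a,b]\neq2$. So the representation of $G$ is irreducible there, and $x'y'\neq0$ there by (\ref{traces}). Lemma \ref{ring}(iv) now shows that $x'=y^{e_1}f_1$ and $y'=y^{e_2}f_2$ with $e_j\in\{0,1\}$ and $f_j\in R$. In each of the fields of Lemma \ref{ring}(ii), the first equation of (\ref{primed}) reads
$$(T+x^2)^{e_1}f_1^2+(T+x^2)^{e_2}f_2^2=c^2T.$$
Here $c\neq0$, $x\neq0$, and $1,T$ are linearly independent over the subfield of squares. This excludes $e_1=e_2=0$. It also excludes $e_1=e_2=1$, which would give both $(f_1+f_2)^2=c^2$ and $x^2(f_1+f_2)^2=0$. We may exchange $\sigma'$ and $\tau'$, which inverts $b'$ and replaces $s$ by $1-s$. So we assume $e_1=0$ and $e_2=1$. Then $f_2^2=c^2$ in each of the fields, and therefore
\begin{equation}\label{delta}
\delta:=y'^2-c^2y^2=y^2(f_2^2-c^2)\in2R.
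\end{equation}

\smallskip\noindent\emph{Step 4: $\delta$ is constant.}
At an ideal point we apply Lemma \ref{ideal} to $(x,y,t)$ and to $(x',y',t')$. The value of $y^2/T$ is $-1$ if $y$ has a pole and $0$ if not, and the same holds for $y'^2/(c^2T)$. Put $w=\delta/(2c^2)\in R$. Then at each ideal point $w/T$ has the value $0$ or $\pm\frac12$.

Let $Z^d+h_1Z^{d-1}+\cdots+h_d$ be the minimal polynomial of $w$ over $\bc(T)$. Since $w$ is integral over $\bz[T]$, each $h_j$ is a polynomial in $T$ whose coefficients are algebraic integers. Since $w/T$ is finite at all poles of $T$, we have $\deg h_j\leq j$. Dividing the equation for $w$ by $T^d$, we see that the values of $w/T$ at the ideal points are algebraic integers. So they are all $0$.

This means that $y$ and $y'$ have the same poles, and so do $x$ and $x'$. Put $\delta'=x'^2-c^2x^2$. Then
\begin{equation}\label{sum}
\delta+\delta'=4-4c^2.
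\end{equation}
At every point one of $\delta,\delta'$ is finite, and so both are. Hence both are constant.

\smallskip\noindent\emph{Step 5: $c^2=1$.}
The function $x$ is not constant and has no zero on $C$, so it vanishes at an ideal point. There $x'$ is finite, and Lemma \ref{ideal} gives $\delta'=4\cos^2(j\pi/n)$ with $0<j<n$. The function $y$ also vanishes somewhere. If this happens at an ideal point, then $\delta$ has the same form, and otherwise $\delta=0$ by (\ref{delta}). So all Galois conjugates of $\delta$ and $\delta'$ lie in $[0,4)$. By (\ref{sum}), all conjugates of the non-zero algebraic integer $c^2$ lie in $(-1,1]$. Their product is a non-zero integer, so $c^2=1$ and $\delta=\delta'=0$.

Thus $t'^2=t^2$ and $x'^2=x^2$. By (\ref{traces}), at the geometric point the pairs $(a',b')$ and $(a,b)$ are conjugate by some $g\in PSL(2,\bc)$. Both generate $G$, so $g\in\hat G$ by Step 1.
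\end{proof}

\subsection{Epimorphisms and rep-polynomials}
\begin{theorem}\label{main}
Let $K=K(s)$, $0<s<1$, be a 2-bridge knot, and let $G(r,m)$, $m\geq3$, be a Heckoid group. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is an epimorphism $G(K)\to G(r,m)$.
\item[\rm(ii)] $P_{r,m}(u)$ divides $P_K(u)$ or $P_K(iu)$.
\item[\rm(iii)] One of $s$ and $1-s$ belongs to $\Lambda_{r,m}\infty$.
\end{enumerate}
If $0<r<1$, then {\rm(iii)} says that $s$ or $1-s$ has an expansion {\rm(\ref{expansion})}. In this case the epimorphism sends meridians to parabolic elements and is unique up to automorphisms of $G(r,m)$.
\end{theorem}
\begin{proof}
By Lemma \ref{compare}, $P_K(u)$ and $P_K(iu)$ are constant multiples of $P_s$ and $P_{1-s}$ in some order. Also $G(K)\cong G(s,2)\cong G(1-s,2)$. So by Theorem \ref{marked}, each of (ii) and (iii) is equivalent to the existence of an epimorphism with $a\mapsto a$ and $b\mapsto b^{\pm1}$. It remains to deduce this from (i).

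For $0<r<1$ this is Proposition \ref{rigid}. Only one of the two signs can occur: by Lemma \ref{odd} one of $s$ and $1-s$ is congruent to $r$ modulo $2$, and Remark \ref{parity} applies. This proves the uniqueness.

Let $r=0$, the case $r=1$ being symmetric. We use the well-known lifting to a torus knot group (cf. \cite{GR}). By Lemma \ref{odd}, $m$ is odd, so $G=G(0,m)$ is the Hecke group $\bz/2*\bz/m$. This is the quotient of the group $G'$ of the torus knot $K(1/m)$ by its center, and $G'$ is the fiber product of $G$ and $\bz$ over $H_1(G)=\bz/2m$. The automorphisms of $G$ permute the generators of $H_1(G)$ transitively. So after composing with one of them, the given epimorphism and the abelianization of $G(K)$ define a homomorphism $G(K)\to G'$. It is onto modulo the center, so its image contains $[G',G']$. It is also onto modulo $[G',G']$, so it is onto. By \cite[Theorem 7.6]{JK}, the rep-polynomial $up_m(u)$ of the torus knot divides one of the two rep-polynomials of $K$. Since $p_m(u)=P_{0,m}$, there is a parabolic representation of $K$ with image $G$. By Theorem \ref{known}(iii), after a conjugation in $\hat G(0,m)$ it satisfies $a\mapsto a$ and $b\mapsto b^{\pm1}$.
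\end{proof}

Together with the theorem of Jo and Kim, this gives a single criterion for the whole class.

\begin{corollary}\label{all}
Let $K$ be a 2-bridge knot, and let $\Gamma$ be a non-free Kleinian group generated by two non-commuting parabolic elements. Then $G(K)$ maps onto $\Gamma$ if and only if $P_{r,m}\,|\,P_K$ for some Kleinian pair $(r,m)$ such that $G(r,m)$ is conjugate to $\Gamma$ in ${\rm Isom}(\mathbb H^3)$.
\end{corollary}
\begin{proof}
The condition is sufficient by Theorem \ref{marked}. Suppose that $G(K)$ maps onto $\Gamma$. By Theorem \ref{known}(ii), $\Gamma$ is a Heckoid group or, having cyclic abelianization, a hyperbolic 2-bridge knot group. By Theorem \ref{main} in the first case and \cite[Theorem 7.6]{JK} in the second, $K$ has a parabolic representation whose image is conjugate to $\Gamma$. Now we apply Corollary \ref{discrete}.
\end{proof}

\begin{example}
Let $K=8_{11}=K(17/27)$, the simplest case of Riley's construction \cite{R2}. The slope $s=17/27$ is the image of $\infty$ under one of $D_{2/3}^{\pm3}$. Since $P_{2/3}=-u(u^2+1)$, the polynomial $P_K$ is divisible by
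$$P_{2/3,3}=(u^3+u-1)(u^3+u+1).$$
We can now find all the pairs in Corollary \ref{discrete}. By Lemma \ref{key} we need $s\in I_{r,m}$. This excludes $r=0$, and Remark \ref{parity} excludes $r=1$. For $0<r<1$ the slope $s$ must lie between $r_-$ and $r_+$, so $r$ is one of
$$\tfrac12,\ \tfrac23,\ \tfrac35,\ \tfrac58,\ \tfrac7{11},\ \tfrac{12}{19},\ \tfrac{17}{27}.$$
The conditions on $\det K=27$ leave only the Kleinian pairs $(17/27,2)$ and $(2/3,3)$. So the only groups $\Gamma$ as in Corollary \ref{all} onto which $G(K)$ maps are $G(K)$ itself and $G(2/3,3)$. The real root of $P_{2/3,3}$ as a cubic in $u^2$ lies in $(0,1)$, and it gives a non-discrete group by Shimizu's lemma. Hence exactly four of the thirteen non-abelian parabolic representations of $K$ are discrete.
\end{example}

\begin{remark}
For a link with two components, some hypothesis on the meridians is necessary in Corollary \ref{all}. The figure-eight knot complement is a Dehn filling of the Whitehead link complement, so there is an epimorphism between their groups. But the rep-polynomial $u(u^4+u^2+1)$ of the knot has no non-zero root in common with the rep-polynomials $u^4(u^4\pm2u^2+2)$ of the link. The same example shows that the last assertion of \cite[Theorem 7.6]{JK}, which concerns links, needs such a hypothesis. For epimorphisms which send the meridians of a link to parabolic elements, the complete answer is Corollary \ref{discrete}.
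\end{remark}

\begin{thebibliography}{99}
\bibitem{ALSS} S. Aimi, D. Lee, S. Sakai and M. Sakuma, \emph{Classification of parabolic generating pairs of Kleinian groups with two parabolic generators}, arXiv:2001.11662.
\bibitem{AOPSY} H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida, \emph{Classification of non-free Kleinian groups generated by two parabolic transformations}, Trans. Amer. Math. Soc. 374 (2021), arXiv:2001.09564.
\bibitem{BBRW} M. Boileau, S. Boyer, A. W. Reid and S. Wang, \emph{Simon's conjecture for two-bridge knots}, Comm. Anal. Geom. 18 (2010), 121--143.
\bibitem{Bow} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998), 697--736.
\bibitem{Che} E. Chesebro, \emph{Farey recursion and the character varieties for 2-bridge knots}, arXiv:1902.01968.
\bibitem{GR} F. Gonz\'alez-Acu\~na and A. Ram\'irez, \emph{Two-bridge knots with property Q}, Q. J. Math. 52 (2001), 447--454.
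\bibitem{JK} K. Jo and H. Kim, \emph{Symplectic quandles and parabolic representations of 2-bridge knots and links}, arXiv:2002.10792.
\bibitem{KM} T. Kitano and T. Morifuji, \emph{A note on Riley polynomials of 2-bridge knots}, arXiv:1609.07819.
\bibitem{LS0} D. Lee and M. Sakuma, \emph{Epimorphisms between 2-bridge link groups: homotopically trivial simple loops on 2-bridge spheres}, Proc. London Math. Soc. 104 (2012), 359--386.
\bibitem{LS1} D. Lee and M. Sakuma, \emph{Epimorphisms from 2-bridge link groups onto Heckoid groups (I)}, Hiroshima Math. J. 43 (2013), arXiv:1205.4631.
\bibitem{LS2} D. Lee and M. Sakuma, \emph{Epimorphisms from 2-bridge link groups onto Heckoid groups (II)}, Hiroshima Math. J. 43 (2013), 265--284, arXiv:1206.0429.
\bibitem{LS3} D. Lee and M. Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in Heckoid orbifolds for 2-bridge links (I), (II)}, arXiv:1402.6870, arXiv:1402.6873.
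\bibitem{LS4} D. Lee and M. Sakuma, \emph{Simple loops on 2-bridge spheres in Heckoid orbifolds for the trivial knot}, arXiv:1502.04215.
\bibitem{LyS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Oht} T. Ohtsuki, \emph{Ideal points and incompressible surfaces in two-bridge knot complements}, J. Math. Soc. Japan 46 (1994), 51--87.
\bibitem{ORS} T. Ohtsuki, R. Riley and M. Sakuma, \emph{Epimorphisms between 2-bridge link groups}, Geom. Topol. Monogr. 14 (2008), 417--450.
\bibitem{R1} R. Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. 24 (1972), 217--242.
\bibitem{R2} R. Riley, \emph{Algebra for Heckoid groups}, Trans. Amer. Math. Soc. 334 (1992), 389--409.
\end{thebibliography}
\end{document}
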